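# The endpoint of the colouring-versus-density theorem for arithmetic progressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge4$ we construct a set $X\subseteq\mathbb N$ that contains a monochromatic $k$-term arithmetic progression under every finite colouring, although every finite $Y\subseteq X$ has a subset of size at least $\frac{k-1}{k}|Y|$ with no such progression. The constant is best possible. Reiher, Rödl and Sales had obtained every smaller constant.

## 1. Introduction

Write $\mathrm{AP}_k$ for a non-constant $k$-term arithmetic progression. Answering a question of Erdős, Nešetřil and Rödl [5], Reiher, Rödl and Sales [10] proved the following.

> For every $k\ge3$ and $0<\mu<\frac{k-1}{k}$ there is $X\subseteq\mathbb N$ such that every finite colouring of $X$ has a monochromatic $\mathrm{AP}_k$, while every finite $Y\subseteq X$ has an $\mathrm{AP}_k$-free subset of size at least $\mu|Y|$.

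Taking $Y$ to be a single progression shows that this fails for $\mu>\frac{k-1}k$. The method of [10] cannot reach the remaining value $\mu=\frac{k-1}k$. It gives the density conclusion for arbitrary non-negative weights, and at the endpoint the weighted property forces 2-colourability (Nešetřil, Rödl and Sales [8]).

For abstract hypergraphs the endpoint was recently settled by Bitonti, Illingworth, Noohi and Tan [1]. For every $k\ge3$ they constructed $k$-uniform hypergraphs of unbounded chromatic number in which every vertex set $Y$ has an independent subset of size at least $\frac{k-1}k|Y|$. Their examples rely on vertex links of large chromatic number. This cannot happen for progressions, because two integers lie in at most $\binom k2$ of them. To my knowledge, the arithmetic endpoint was open for every $k$.

**Theorem 1.** Let $k\ge4$ and $g\ge3$. There is a set $X\subseteq\mathbb N$ such that

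1. every finite colouring of $X$ has a monochromatic $\mathrm{AP}_k$;
2. every finite $Y\subseteq X$ has an $\mathrm{AP}_k$-free subset of size at least $\frac{k-1}{k}|Y|$;
3. the hypergraph formed by the $\mathrm{AP}_k$'s in $X$ has girth at least $g$.

Thus for $k\ge4$ the statement of [10] holds exactly when $\mu\le\frac{k-1}k$. For these $k$, the theorem also shows that the chromatic-number result of [1] holds with arbitrarily large girth. I do not settle the case $k=3$, nor the endpoints of the multidimensional and Hales–Jewett versions in [10].

**Method.** Section 3 gives a deterministic criterion for property 2, for hypergraphs whose vertices lie on levels of very different sizes. Random graphs with such levels go back to Pyber, Rödl and Szemerédi [9], and were used for Hall ratios in [4]. The use of Stehlík's theorem in the criterion follows [1].

In a set of integers we can sample points but not progressions. Section 4 therefore uses algebraic varieties to prescribe the density of progressions between different levels. Sections 5 and 6 show that a random sample satisfies the criterion and keeps the colouring property. The matrix argument in Section 6 adapts ideas of Kerenidis and de Wolf [6] and of Briët and Gopi [2], using Kikuchi matrices [14].

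## 2. Preliminaries

Fix $k\ge4$ and put
$$\varepsilon=\frac1{20k},\qquad K=120k,\qquad L=3k .$$
We may assume $g\ge20k^2$.

A hypergraph has *girth at least $g$* if its vertex–edge incidence graph has no cycle of length less than $2g$. It is *linear* if its girth is at least 3. We write $\tau$ for the least size of a set meeting all edges, and $\nu$ for the largest size of a matching. Property 2 says that the progressions inside $Y$ have $\tau\le|Y|/k$.

Besides Hall's theorem and the Chernoff and Bernstein inequalities, we use the following results. The $\xi_v$ always denote independent uniform signs.

* **Stehlík [12].** A connected hypergraph in which deleting any edge lowers $\tau$ has at least $2\tau-1$ edges.
* **Conlon–Gowers [3], Schacht [11].** For $\eta>0$ there is $C$ such that the following holds with probability tending to 1 when $p\ge CN^{-1/(k-1)}$. Every subset of relative size at least $\eta$ of a $p$-random subset of $[N]$ contains an $\mathrm{AP}_k$.
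* **Weil [15].** If $f\in\mathbb F_Q[t]$ has degree $l$, where $Q$ is prime and $1\le l<Q$, then $|\sum_t e^{2\pi i f(t)/Q}|\le(l-1)\sqrt Q$.
* **Matrix Khintchine inequality [13].** Symmetric $D\times D$ matrices $A_1,\dots,A_s$ of norm at most 1 satisfy $\mathbb E\|\sum_v\xi_vA_v\|\le\sqrt{2s\log(2D)}$.
* **Contraction principle [7].** For a finite set $\Psi\subseteq\mathbb R^s$ and a 1-Lipschitz function $\phi$, we have $\mathbb E\max_{\psi\in\Psi}\sum_v\xi_v\phi(\psi_v)\le\mathbb E\max_{\psi\in\Psi}\sum_v\xi_v\psi_v$.

For a graph $J$ let $\beta(J)=e(J)-v(J)+\#\{\text{components}\}$. This number does not increase on passing to a subgraph. A *bare walk* is a non-backtracking walk all of whose nodes have degree 2.

**Lemma 2.** If $J$ has minimum degree at least 2 and no bare walk on $\ell$ nodes, then $e(J)\le3\ell\beta(J)$.

*Proof.* No component is a cycle. Suppressing the nodes of degree 2 gives a multigraph $J'$ of minimum degree at least 3 with $e(J)\le\ell\,e(J')$. Finally, $e(J')\le3(e(J')-v(J'))\le3\beta(J)$. ∎

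## 3. A criterion for the endpoint

Let $G$ be a $k$-uniform hypergraph on $[m]$ of girth at least 4. Then:

$$\text{if } e\in E(G) \text{ and } a\notin e, \text{ at most one vertex of } e \text{ shares an edge with } a. \tag{1}$$

For a parameter $T\to\infty$ put
$$R_a=\exp\bigl(T^{3^{m-a}}\bigr)\quad(-1\le a\le m),\qquad\text{so that}\quad \log R_{a-1}=(\log R_a)^3 .$$
Given $n>0$, define
$$t_i=n/R_{i+1}^K,\qquad u_i=nR_{i+1}/R_i\qquad(1\le i<m),\qquad t_m=\infty .$$
Both sequences increase with $i$, and $u_i=o(t_i)$.

A hypergraph $H$ *lies over $G$* if its vertices are partitioned into *levels* $V_1,\dots,V_m$ and each edge has a *type* $e\in E(G)$, meaning that it consists of one vertex from each $V_a$ with $a\in e$. We use the notation $V_{\le i}$, $V_{>i}$ for unions of levels. For a family $\mathcal F$ of edges, $\beta_i(\mathcal F)$ is $\beta$ of the incidence graph between $\mathcal F$ and $V_{>i}$.

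**Proposition 3.** Let $C\ge1$, and let $T$ be large in terms of $k,m,C$. Let $H$ be a linear hypergraph over $G$ with the following properties.

* **(H1)** For each $a$, $|V_a|\le Cn/R_a$ and every vertex of $V_a$ has degree at most $CR_a$.
* **(H2)** For $1\le i<m$, every family $\mathcal F$ of at most $t_i$ edges, each with at most one vertex in $V_{\le i}$, satisfies $\beta_i(\mathcal F)\le\varepsilon|\mathcal F|$.

Then $\tau(H[Y])\le|Y|/k$ for all $Y\subseteq V(H)$.

*Proof.* Implied constants depend only on $k,m,C$. Note that (H2) is trivially true for $i=m$.

Let $Y\neq\varnothing$, and put $\delta=|Y|-k\nu(H[Y])$. Let $j$ be least with $|V_{\le j}|>\delta/(4k^2)$. Put $Y_0=Y\cap V_{<j}$ and $Y'=Y\setminus Y_0$, so that $|Y_0|\le\delta/(4k^2)$. If $j=m$, then $Y_0$ meets all edges of $H[Y]$ and we are done. Assume $j<m$.

Let $\mathcal M$ be a maximum matching of $H[Y']$, and let $D\subseteq Y'$ be the set of unmatched vertices. Then $\delta-|Y_0|\le|D|\le\delta+k|Y_0|$, and hence
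$$|D|=O(n/R_j),\qquad (k-1)|Y_0|\le|D|/(4k). \tag{2}$$
We will enclose $D$ in a small set $A$ and cover $H[A]$ with enough saving to pay for $Y_0$. All remaining edges will be covered by one vertex from each matching edge outside $A$.

**Step 1: the set $A$.** Start with $A=A_0$, the union of $D$ and the matching edges that meet $V_j$. Thus $|A_0|=O(n/R_j)$. While some edge $f\not\subseteq A$ of $H[Y']$ has at least two vertices in $A\setminus V_j$, add to $A$ the vertices of $f$ and of the matching edges that meet $f\setminus A$.

After $s$ steps, the added edges form a family $\mathcal F$ of size at most $ks$. Consider the incidence graph between $\mathcal F$ and $A\setminus V_j$. Each step raises its number of edges minus its number of nodes by at least 1, so $\beta_j(\mathcal F)\ge s-|A_0|$.

If $A_0$ is empty, no step occurs. Otherwise $s=2|A_0|$ would contradict (H2). So the process stops with $|A|=O(n/R_j)$. In particular, only $O(u_j)$ edges meet $A\setminus V_j$.

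**Step 2: covering $H[A]$.** We claim that
$$k\,\tau(H[A])\le|A|-|D|/(4k). \tag{3}$$
Take a minimal subfamily of $E(H[A])$ with the same value of $\tau$. Consider one of its components, with $s\ge2$ edges, $v$ vertices and cover number $\tau'$. Minimality gives $\tau'\ge2$, and Stehlík's theorem gives $s\ge2\tau'-1\ge3$.

Suppose that $w$ of its vertices lie in $V_j$ and that $s_0$ of its edges miss $V_j$. Then $\tau'\le w+s_0$. Its incidence graph on $V_{>j}$ has $(k-1)s+s_0$ edges and $s+v-w$ non-isolated nodes. Since $s=O(u_j)$, (H2) gives
$$v\ge(k-2-\varepsilon)s+s_0+w+1\ge(k-2-\varepsilon)s+\tau'+1 .$$
Using $\tau'\le(s+1)/2$, we obtain
$$v-k\tau'\ge\tfrac12(k-3)(s-1)-\varepsilon s\ge s/4\ge v/(4k).$$
The components with a single edge form a matching. By the maximality of $\mathcal M$, they miss at least $|D|$ vertices of $A$. Summing over the components proves (3).

Call the edges of $\mathcal M$ outside $A$ *cells*. They partition $Y'\setminus A$. Call an edge of $H[Y']$ a *clause* if it is neither a cell nor contained in $A$. It remains to prove:

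$$\text{one can choose one vertex from each cell so as to meet all clauses.} \tag{4}$$

Indeed, (2), (3) and (4) give
$$k\tau(H[Y])\le k|Y_0|+|A|-\frac{|D|}{4k}+|Y'\setminus A|\le|Y|.$$

**Step 3: reserving a few cells.** The *root* of a cell is its vertex of lowest level, and the *level* of the cell is the level of its root. This lies strictly between $j$ and $m$. A clause has at most one vertex in $V_j$ and at most one in $A\setminus V_j$. By linearity, its other vertices lie in distinct cells.

A *boundary clause* is one that meets $A\setminus V_j$. There are $O(u_j)$ of these. For any other clause $f$, let $\lambda(f)$ be the least level of a cell meeting $f$. There are two cases.

* The clause is *unrooted* if it misses $V_{\lambda(f)}$. By (1), exactly one cell of level $\lambda(f)$ meets $f$, and it does so in a vertex of higher level. By (H1), there are $O(u_i)$ unrooted clauses with $\lambda(f)=i$.
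* The clause is *rooted* if it meets $V_{\lambda(f)}$. That vertex is the root of a cell, called the *parent* of $f$. The other cells meeting $f$ are its *children*. There are at least $k-2\ge2$ children.

**Claim.** There are sets $\mathcal S_i\subseteq\mathcal X_i$ of cells of level $i$, for $j<i<m$, with $|\mathcal X_i|\le n/R_i^{K+2}$ and the following properties. Call the members of the $\mathcal X_i$ *free* and the members of the $\mathcal S_i$ *strong*.

* **(a)** Every cell meeting a boundary clause is strong. If $f$ is unrooted, or is rooted with a free parent, then every cell of level greater than $\lambda(f)$ that meets $f$ is strong.
* **(b)** A rooted clause with a strong parent has at least two free children.
* **(c)** A rooted clause whose parent is free but not strong has a strong child.

*Proof of the Claim.* We proceed by increasing $i$. The *seeds* are the cells of level $i$ that (a) requires to be strong. They depend only on earlier choices. At most $CR_l|\mathcal X_l|=O(u_l)$ rooted clauses have a free parent of level $l<i$. Hence there are $O(u_{i-1})$ seeds.

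Let $\mathcal R$ be the set of rooted clauses whose parent and at least one child have level $i$. For the other rooted clauses with $\lambda=i$, properties (b) and (c) will follow from (a). By (H1), $|\mathcal R|=O(u_i)$.

If $f\in\mathcal R$, then the types of $f$ and of a child of level $i$ share two vertices, so they coincide. Hence $f$ misses $V_j$ and has $k-1$ children.

Let $\mathcal R'\subseteq\mathcal R$, and let $\mathcal N$ be the set of children of its members. Apply (H2) to $\mathcal R'\cup\mathcal N$. Contracting each cell together with its vertices in the incidence graph gives
$$(k-1)|\mathcal R'|\le(1+\varepsilon)(|\mathcal R'|+|\mathcal N|).$$
Thus $|\mathcal N|\ge\frac53|\mathcal R'|$. By Hall's theorem, we can give each $f\in\mathcal R$ a list of five children, repetitions allowed, so that every cell occurs at most three times in all the lists together.

Order each list so that equal entries are consecutive. Then entries 1 and 4 differ, as do entries 2 and 5. For each $f$, choose one of these two *pairs* uniformly at random. Also choose one of the five entries uniformly at random, and call it the *single*. All choices are independent.

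Define a digraph on the states $(c,0)$ and $(c,1)$, where $c$ is a cell of level $i$. For each $f\in\mathcal R$ with parent $c$, draw the following arcs whenever $c'$ has level $i$:

* $(c,0)\to(c',1)$ if $c'$ belongs to the pair of $f$;
* $(c,1)\to(c',0)$ if $c'$ is the single of $f$.

Start from all states $(c,0)$ with $c$ a seed. Let $\mathcal S_i$ consist of the cells reachable in state 0, and $\mathcal X_i$ of those reachable in either state. Then (b) and (c) hold, because the chosen children of higher level become strong by (a).

It remains to bound $|\mathcal X_i|$. The expected in-degree of $(c,1)$ is at most $3/2$, and that of $(c,0)$ is at most $3/5$. Arcs leaving distinct states are independent. So for even $h$, the expected number of directed paths of length $h$ ending at a given state is at most $(9/10)^{h/2}$. Out-degrees are at most $2CR_i$. Treating separately the states at distance less than $h$ and at least $h$ from the start, we get
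$$\mathbb E|\mathcal X_i|\le O(u_{i-1})\,(2CR_i)^h+2|V_i|\,(9/10)^{h/2}.$$
Take $h=2\lceil10(K+2)\log R_i\rceil$. The first term is at most $n\exp(-\log^3R_i+O(\log^2R_i))$, and the second is $O(n/R_i^{K+3})$. Some outcome therefore satisfies $|\mathcal X_i|\le n/R_i^{K+2}$. This proves the Claim.

**Step 4: proof of (4).** From each cell that is not free, choose its root. We still have to meet the *active* clauses, namely the boundary clauses, the unrooted clauses, and the rooted clauses with a free parent.

By the Claim, every active clause meets at least two free cells. Call it *short* if it meets exactly two. Again by the Claim, a short clause is of one of two kinds:

* **(I)** it meets $V_j$, and both its free cells are strong;
* **(II)** it is rooted, its parent is not strong, and its other free cell is strong.

In particular, a free cell that is not strong meets short clauses only at its root.

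Repeat the following as long as possible. If an untreated free cell has exactly one vertex lying in remaining active clauses, choose that vertex and discard those clauses. No remaining clause ever meets a treated free cell. If no clause remains, arbitrary choices in the untreated cells prove (4).

Suppose instead that some clauses remain. Let $\mathcal F$ consist of these clauses and the free cells that meet them. Let $J$ be the incidence graph between $\mathcal F$ and the vertices lying in both a clause and a cell of $\mathcal F$. Its minimum degree is at least 2.

Along a bare walk in $J$, the nodes follow the periodic pattern clause, vertex, cell, vertex. A bare walk on 16 nodes would therefore pass through $f_1,c_1,f_2,c_2,f_3,c_3,f_4$, where the $f_l$ are short clauses and the $c_l$ are cells. Each $c_l$ meets short clauses in two different vertices, so it is strong. Hence $f_2$ and $f_3$ are of kind (I). Then two vertices of $c_2$ lie in edges meeting $V_j$, contrary to (1).

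Since $e(J)\ge2|\mathcal F|$, Lemma 2 now gives
$$\beta_j(\mathcal F)\ge\beta(J)\ge|\mathcal F|/24. \tag{5}$$

For an upper bound, fix $l>j$. A cell meeting $V_l$ has level at most $l$. A non-boundary clause meeting $V_l$ has $\lambda\le l$, with strict inequality if it is unrooted. So the number of members of $\mathcal F$ that meet $V_l$ is
$$O(u_{l-1}+n/R_l^{K+1})=o(t_{l-1}).$$
Let $i\ge j$ be least with $|\mathcal F|\le t_i$, and delete the members of $\mathcal F$ meeting $V_{j+1}\cup\dots\cup V_i$. If $i=j$, nothing is deleted. Otherwise $o(t_{i-1})=o(|\mathcal F|)$ members are deleted.

The remaining family $\mathcal F'$ satisfies $\beta_j(\mathcal F')=\beta_i(\mathcal F')\le\varepsilon|\mathcal F|$ by (H2). Each deletion lowers $\beta_j$ by at most $k$. Hence $\beta_j(\mathcal F)\le2\varepsilon|\mathcal F|\le|\mathcal F|/40$, contradicting (5). ∎

## 4. An arithmetic host

Fix a number of colours $r\ge2$.

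**Lemma 4.** There is a finite set $\{z_1,\dots,z_m\}\subseteq\mathbb Z_{\ge0}^{2k}$ whose hypergraph $G$ of $\mathrm{AP}_k$'s has the following properties.

* It is not $r$-colourable, has girth at least 4, and has no isolated vertex.
* No two edges are collinear, and no two disjoint edges are coplanar.

*Proof.* Let $U=\{0,\dots,M-1\}^{2k}$ with $M\to\infty$. Keep each point with probability $p=C|U|^{-1/(k-1)}$, where $C$ is a large constant. Reading coordinates as digits in base $2M$ identifies $U$ with a subset of density $2^{-2k}$ of an interval, and preserves progressions in both directions. By [3, 11], with probability tending to 1, any $p|U|/(2r)$ of the kept points contain an $\mathrm{AP}_k$.

A line contains at most $M$ points of $U$, and a plane at most $M^2$. So the expected number of pairs of kept progressions that are collinear, or disjoint and coplanar, is
$$O\bigl(|U|^2M^2p^{k+1}+|U|^3M^2p^{2k}\bigr)=O(p|U|\cdot pM^2)=o(p|U|).$$
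The expected number of triangles formed by pairwise non-collinear progressions is $O(|U|^3p^{3k-3})=O(1)$.

Delete a point from each such pair and each such triangle. With probability tending to 1, more than $p|U|/2$ points remain, so the resulting hypergraph is not $r$-colourable. Finally, discard its isolated points. ∎

Fix this $G$ and identify $z_a$ with $a$. A vertex outside an edge $e$ is not on the line through $e$. Otherwise an edge containing that vertex would be collinear with $e$, or disjoint from and coplanar with $e$.

From now on $T\to\infty$, and implied constants may depend on $k,r,g,G$. We write *whp* for "with probability tending to 1".

Choose primes $q_e$ for $e\in E(G)$, and primes $Q$ and $N$, with
$$q_e^{\,k-3}=\Theta\Bigl(\prod_{a\in e}R_a\Bigr),\qquad Q=\Theta(R_0),\qquad N=\Theta(R_{-1}).$$
Let $s$ range over the edges of $G$ and the singletons $\{a\}$. For each $s$ define a vector space $W_s$ and a subset $S_s$.

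* For an edge $e$, let $W_e=\mathbb F_{q_e}^4\times\mathbb F_{q_e}$. Let $S_e$ be the graph of the function $\varphi(y)=y_1y_2+y_3y_4$.
* For a singleton, let $W_{\{a\}}=\mathbb F_{Q^{k-1}}\times\mathbb F_Q$. Let $S_{\{a\}}$ be the graph of the field norm $\operatorname{Nm}$.

Factors of the first kind increase the density of progressions along $e$. Those of the second kind suppress progressions inside one level. Put
$$W=\prod_sW_s,\qquad \mathbb A=W\times\mathbb F_N,$$
$$B_a=\{w\in W: w_s\in S_s\text{ whenever }a\in s\},\qquad\Omega_a=B_a\times\mathbb F_N .$$
We regard the $B_a$, and likewise the $\Omega_a$, as disjoint levels. Note that $|W|=N^{o(1)}$ and $\log N=R_m^{o(1)}$.

An *$e$-progression* is a family $(x+\kappa_e(a)d)_{a\in e}$, where $\kappa_e(a)\in\{0,\dots,k-1\}$ is the position of $z_a$ in the progression $e$. Here $d=0$ is allowed. The *base edges* of type $e$ are the $e$-progressions in $\prod_{a\in e}B_a$. The set $E_e$ of *host edges* of type $e$ consists of the $e$-progressions in $\prod_{a\in e}\Omega_a$. The host is a linear hypergraph over $G$.

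A *route* is a sequence $a_0,e_1,a_1,\dots,e_L,a_L$ in which $a_{t-1}$ and $a_t$ are distinct vertices of $e_t\in E(G)$. The *base walk* along it starts at a given point of $B_{a_0}$. At step $t$ it chooses a uniformly random base edge of type $e_t$ through the current point, and moves to the point of that edge in $B_{a_t}$.

The *bias* of a non-empty subset of a finite abelian group is the largest absolute value of the average over it of a non-trivial character. Fourier inversion gives the following fact.

**(F)** In a finite vector space $W'$ over a prime field, take $L$ independent elements, each uniform on a set of bias at most $\eta$. A linear combination of them with non-zero coefficients takes each value with probability at most $1/|W'|+\eta^L$.

**Lemma 5.**

1. For $a\in e$, all points of level $a$ lie in equally many edges of type $e$, both in the base and in the host. Moreover, $|E_e|=\Theta(q_e^{k-3})\,|\mathbb A|^{2-k}\prod_{a\in e}|\Omega_a|$.
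2. The set $\Omega_a$ contains at most $R_1^{O(1)}Q^{-1}|\mathbb A|^{2-k}|\Omega_a|^k$ progressions of length $k$.
3. Let $\sigma:\mathbb Z^{2k}\to\mathbb A$ be a uniformly random affine map subject to $\sigma(z_a)\in\Omega_a$ for all $a$. Then $(\sigma(z_a))_{a\in e}$ is uniform on $E_e$ for every $e$.
4. The base walk along any route ends at any given point with probability $O(1/|B_{a_L}|)$.

*Proof.* Each assertion can be checked factor by factor.

*Edge factors.* Write $q=q_e$. For $\zeta\neq0$ and any $\theta\in\mathbb F_q^4$, the sum $\sum_ye^{2\pi i(\zeta\varphi(y)+\theta\cdot y)/q}$ has modulus $q^2$. It follows that $S_e$ has bias at most $q^{-2}$. It also follows that the cone $\Gamma=\{d:\varphi(d)=0\}$, which has $q^3+q^2-q$ points, has bias at most $1/q$.

The progressions in $S_e$ are exactly the lifts of the progressions $y+td$ with $y\in\mathbb F_q^4$ and $d\in\Gamma$. So each point of $S_e$ occurs equally often in each position. The proportion of $k$-tuples from $S_e$ that are progressions is
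$$q^{4-4k}|\Gamma|=\Theta(q^{k-3})\,|W_e|^{2-k}.$$

*Singleton factors.* For $d\ne0$, the polynomial $\operatorname{Nm}(y+td)$ in $t\in\mathbb F_Q$ has degree $k-1$. It cannot agree with an affine function at $k$ points, so $S_{\{a\}}$ contains only constant progressions. Their proportion among $k$-tuples is
$$Q^{-(k-1)^2}=Q^{-1}|W_{\{a\}}|^{2-k}.$$
Weil's bound along the lines $y+\mathbb F_Q$ shows that $S_{\{a\}}$ has bias at most $kQ^{-1/2}$.

*Parts 1 and 2.* If $s\ne e$, then $|s\cap e|\le1$, so at most one term of an $e$-progression is restricted in the factor $W_s$. The proportion of progressions among the allowed tuples is then exactly $|W_s|^{2-k}$, and each term is uniformly distributed. Multiplying the proportions over all factors proves parts 1 and 2.

*Part 3.* The factors $W_e$ and $\mathbb F_N$ are immediate. Let $s\ne e$. The affine independence provided by Lemma 4 persists modulo large primes. So in the factor $W_s$, given the values of $\sigma$ on $s$, its restriction to $e$ is uniform among the progressions with the prescribed value on $s\cap e$. That value, if there is one, is uniform on $S_s$.

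*Part 4.* The factors evolve independently. In $W_s$, step $t$ is of one of three kinds.

* If $s\cap e_t\subseteq\{a_{t-1},a_t\}$, the new point is uniform and independent of the old one.
* If $s=e_t$, the parameter $y\in\mathbb F_q^4$ is translated by a uniform element of $\Gamma$.
* Otherwise $s$ meets $e_t$ in a single third vertex. The step is $x\mapsto\alpha x+\alpha'w$, with $w$ uniform on $S_s$ and fixed $\alpha,\alpha'\ne0$.

All steps preserve uniformity, so one step of the first kind suffices. Steps of the second kind have both ends in $s$, and steps of the third kind have both ends outside $s$. So if the first kind does not occur, all $L$ steps are of the same kind. Then (F) and the bias estimates give the result, since $L=3k$. ∎

We now pass to the integers. Write $\mathbb A$ as a product of $D=O(1)$ prime fields, and let $\iota:\mathbb A\to\mathbb Z^D$ take least non-negative residues.

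Call an affine map $\mathbb Z^{2k}\to\mathbb A$ *good* if its composition with $\iota$ agrees on $z_1,\dots,z_m$ with an affine map into $\mathbb Z^D$. This holds whenever each coefficient is at most a suitable constant fraction of the relevant prime. So a uniformly random affine map is good with probability at least some constant $c_0>0$.

By averaging, we can fix an affine map $\rho$ such that $\sigma+\rho$ is good with probability at least $c_0$, where $\sigma$ is as in Lemma 5. Define an injection $\Phi$ of the host into $\mathbb Z^{2k+D}$ by
$$\Phi(x)=\bigl(z_a,\ \iota(x+\rho(z_a))\bigr)\qquad(x\in\Omega_a).$$
Call a host edge *genuine* if $\Phi$ maps it to an $\mathrm{AP}_k$.

If $\sigma+\rho$ is good, then $\sigma$ gives a copy of $G$ all of whose edges are genuine. Since $G$ is not $r$-colourable, Lemma 5(3) shows that every $r$-colouring of the host satisfies
$$\sum_{e\in E(G)}\frac{\#\{\text{monochromatic genuine edges in }E_e\}}{|E_e|}\ge c_0. \tag{6}$$

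## 5. The random sample satisfies the criterion

Put
$$n=|\mathbb A|^{(k-2)/(k-1)},\qquad n_a=n/R_a,\qquad p_a=n_a/|\Omega_a|=N^{-1/(k-1)+o(1)}.$$
Form $V_a$ by sampling each point of $\Omega_a$ independently with probability $p_a$. By Lemma 5(1) and the choice of $q_e$,
$$|E_e|\prod_{a\in e}p_a=\Theta(n)\qquad\text{for every }e. \tag{7}$$

The following two properties hold whp.

* **(P1)** For all $a$ and $w\in B_a$, the set $U_w=\{y\in\mathbb F_N:(w,y)\in V_a\}$ has size $(1+o(1))p_aN$ and bias at most $N^{-1/4}$.
* **(P2)** Let $a\in e$, $v\in\Omega_a$ and $I\subseteq e\setminus\{a\}$. The number of edges of $E_e$ through $v$ whose points on the levels in $I$ are sampled is at most twice its mean. This mean is $\Theta\bigl(R_a\prod_{b\in e\setminus(I\cup\{a\})}p_b^{-1}\bigr)$.

Property (P1) follows from Bernstein's inequality, since $p_aN\ge N^{2/3-o(1)}$. In (P2) the mean is computed from (7). The variable is binomial because the host is linear, and its mean is at least a constant times $R_m$. Since $\log N=o(R_m)$, Chernoff's inequality and a union bound apply.

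By Lemma 5(2), the expected number of non-constant $k$-term progressions inside single levels $V_a$ is at most $nR_1^{O(1)}/Q=o(n/R_1)$.

A shortest cycle in a linear hypergraph is *loose*: its $\ell$ edges cover $\ell(k-1)$ vertices. In the host, such a cycle is determined by its $\ell$ vertices of degree 2. So the expected number of sampled loose cycles with fewer than $g$ edges is $N^{o(1)}$.

Delete one vertex from each of these progressions and cycles. Let $H$ be the subhypergraph of the host induced on the remaining sampled vertices. It has girth at least $g$. By (P1) and (P2), whp it satisfies (H1) with a constant $C$. Since all degrees are $O(R_1)$, whp the deletion removes only $o(n)$ edges.

**Lemma 6.** Whp $H$ satisfies (H2).

*Proof.* Fix $i$, and condition on $V_1,\dots,V_i$ satisfying (P1). Call the levels $1,\dots,i$ *low* and the others *high*. We consider only types with at most one low level. Call a host edge of such a type *admissible* if its low point, if it has one, is sampled.

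*A random walk.* Let $x\in\Omega_b$ be a high point, and let $e\ni b$. Choose a random admissible edge of type $e$ through $x$ as follows. First choose a uniform base edge of type $e$ through the projection of $x$. If it has a low point $w$, choose the last coordinate of that point uniformly from $U_w$; this determines the host edge. Otherwise choose uniformly among the $N$ lifts through $x$.

By (7) and (P1), every admissible edge $f$ of type $e$ through $x$ satisfies
$$\prod_{a\in e\setminus\{b\},\ a>i}p_a\ \le\ O(n/n_b)\cdot\mathbb P(f\text{ is chosen}). \tag{8}$$

Use these steps to walk along a route whose $a_t$ are all high. The projection of this walk is the base walk. Given the base edges, each step changes the last coordinate by $y\mapsto\alpha y+\alpha'y'$ with $\alpha,\alpha'\ne0$. The elements $y'$ are independent and uniform on sets of bias at most $N^{-1/4}$. By Lemma 5(4) and (F),
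$$\mathbb P(\text{the walk ends at a given point})=O(1/|\Omega_{a_L}|). \tag{9}$$

*Counting patterns.* A *pattern* is a hypergraph without isolated vertices in which every vertex has a high level and every edge has a type. An edge of type $e$ has exactly one vertex on each high level of $e$. A *placement* is a level-preserving map of its vertices into the host that sends each edge onto the high part of an admissible edge of its type.

Write $p_x,n_x$ for the parameters of the level of a vertex $x$. For a pattern $P$, let $Z(P)$ be the number of placements multiplied by $\prod_xp_x$. This bounds the expected number of sampled copies of $P$.

Call $P$ *sparse* if it has girth at least $g$ and every set of $s'$ of its edges has an incidence graph with $\beta\le2\varepsilon s'$. We claim that a sparse pattern with $s$ edges satisfies
$$Z(P)\le O(1)^s\,n^s\prod_xn_x^{1-\deg x}. \tag{10}$$

We use induction on $s$. Suppose first that some edge has at most one vertex of degree at least 2, and remove that edge. By (8), restoring it multiplies $Z$ by $O(n/n_x)$ if it has one such vertex $x$, and by $O(n)$ if it has none. This agrees with (10).

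Otherwise, delete the vertices of degree 1 from the incidence graph. The resulting graph $J$ has minimum degree at least 2, and
$$e(J)\ge2s>12L\varepsilon s\ge6L\beta(J).$$
By Lemma 2 it has a bare walk on $2L$ nodes. By the girth condition, this gives a path of $L$ edges through distinct vertices $x_0,\dots,x_L$. The vertices $x_1,\dots,x_{L-1}$ have degree 2, the path meets the other edges exactly in $x_0$ and $x_L$, and its remaining vertices have degree 1.

Remove these $L$ edges. By (8) and (9), restoring them multiplies $Z$ by at most
$$\prod_{t=0}^{L-1}O\Bigl(\frac n{n_{x_t}}\Bigr)\cdot O\Bigl(\frac1{p_{x_L}|\Omega_{a_L}|}\Bigr)=O\Bigl(n^L\prod_{t=0}^Ln_{x_t}^{-1}\Bigr),$$
where $a_L$ is the level of $x_L$. This proves (10).

*The union bound.* Suppose (H2) fails for $i$. Take a minimal violating family, with $s\le t_i$ edges and $\beta_i=\beta>\varepsilon s$. Its high parts form a connected pattern. This pattern contains a cycle, so $s\ge g\ge k/\varepsilon$. By minimality, $\beta\le\varepsilon s+k\le2\varepsilon s$, and the pattern is sparse.

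There are at most $O(1)^s(ks)^\beta$ connected patterns with parameters $s$ and $\beta$. Indeed, one specifies an unlabelled spanning tree of the incidence graph, the types and levels of its nodes, and a vertex for each of the $\beta$ missing incidences.

Put $R=R_{i+1}$. Since $\sum_x(\deg x-1)=s+\beta-1$ and $n_x\ge n/R$, (10) gives $Z(P)\le O(1)^sR^{2s}n^{1-\beta}$. We also have $s/n\le R^{-K}$ and $\beta-1\ge\varepsilon s/2$. So the expected number of copies of all such patterns with $s$ edges is at most
$$\sum_\beta O(1)^sR^{2s}(s/n)^{\beta-1}\le O(1)^sR^{2s-K\varepsilon s/2}=\bigl(O(1)/R\bigr)^s .$$
The sum over $s$ is $o(1)$. ∎

## 6. The sample keeps the colouring property

**Lemma 7.** Let $h,\mu\ge1$ be integers and let $\Omega$ be a finite set. For each $v\in[s]$, let $c_{v,1},\dots,c_{v,\mu}$ be pairwise disjoint, possibly empty, subsets of $\Omega$ of size at most $2h$. Let $\mathcal A\subseteq[0,1]^{s\times\mu}$ be finite and non-empty, and put $w=64h(|\Omega|+\mu)$. Then
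$$\mathbb E\max_{\substack{\alpha\in\mathcal A\\ f:\Omega\to[-1,1]}}\ \sum_v\xi_v\sum_l\alpha_{v,l}\prod_{x\in c_{v,l}}f(x)\ \le\ O_h\Bigl(\mu\sqrt{s\bigl(\log|\mathcal A|+w\mu^{-1/h}\log w\bigr)}\Bigr).$$

*Proof.* Add points to $\Omega$ until it has size $w$. Use them to enlarge every $c_{v,l}$ to size $2h$, keeping the sets disjoint for each $v$. This does not decrease the maximum. By multilinearity we may assume that $f$ takes values $\pm1$.

Let $\ell=\lfloor w\mu^{-1/h}/16\rfloor\ge4h$. Call an $(\ell-h)$-subset $I$ of $\Omega\setminus c_{v,l}$ *suitable* for $(v,l)$ if it meets every $c_{v,l'}$ in fewer than $h$ points. The proportion of unsuitable sets is at most $\mu\binom{2h}h(2\ell/w)^h\le\frac12$.

Define a symmetric matrix $A_v^\alpha$ indexed by the $\ell$-subsets of $\Omega$. For every $l$, every suitable $I$ and every $h$-subset $c\subseteq c_{v,l}$, put $\alpha_{v,l}$ in position
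$$\bigl(I\cup c,\ I\cup(c_{v,l}\setminus c)\bigr).$$
All other entries are zero. The set $I\cup c$ determines $l$, $c$ and $I$. So each row has at most one non-zero entry, and $\|A_v^\alpha\|\le1$.

By symmetry, the number $D_0$ of positions belonging to $(v,l)$ does not depend on $(v,l)$. It satisfies
$$D_0\ge\binom{w-2h}{\ell-h}\ge\Bigl(\frac{\ell}{4w}\Bigr)^h\binom w\ell\ge\frac{128^{-h}}\mu\binom w\ell .$$
Let $F(S)=\prod_{x\in S}f(x)$ for each $\ell$-set $S$. The expression being maximised equals
$$D_0^{-1}F^{\mathsf T}\Bigl(\sum_v\xi_vA^\alpha_v\Bigr)F\ \le\ 128^h\mu\,\Bigl\|\sum_v\xi_vA_v^\alpha\Bigr\| .$$
Now apply the matrix Khintchine inequality to the direct sums $\bigoplus_{\alpha\in\mathcal A}A_v^\alpha$, whose dimension is at most $|\mathcal A|w^\ell$. ∎

**Lemma 8.** There is a constant $c_1>0$ such that whp every $r$-colouring of $V_1\cup\dots\cup V_m$ has at least $c_1n$ monochromatic genuine edges.

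*Proof.* We sample the levels one at a time. For $0\le i\le m$, let $\Lambda_i$ be the minimum, over all $r$-colourings of $V_{\le i}\cup\Omega_{>i}$, of
$$\sum_{e\in E(G)}\frac{\#\{\text{monochromatic genuine edges of type }e\text{ in }V_{\le i}\cup\Omega_{>i}\}}{|E_e|\prod_{a\in e,\ a\le i}p_a}.$$
By (6), $\Lambda_0\ge c_0$. By (7), it suffices to show that whp $\Lambda_i\ge\Lambda_{i-1}-o(1)$ for each $i$.

Condition on $V_{<i}$, satisfying those parts of (P1) and (P2) that depend only on these levels. For $e\ni i$ put
$$\mu_e=\frac{|E_e|}{|\Omega_i|}\prod_{a\in e,\ a<i}p_a=\Theta\Bigl(R_i\prod_{a\in e,\ a>i}p_a^{-1}\Bigr).$$
Let $\chi$ be an $r$-colouring of $V_{<i}\cup\Omega_{>i}$. For $v\in\Omega_i$ and a colour $\gamma$, count the genuine edges of type $e$ through $v$ whose other points all lie in $V_{<i}\cup\Omega_{>i}$ and have colour $\gamma$. Let $\psi_{v,e,\gamma}(\chi)$ be this count divided by $\mu_e$, and put
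$$\psi_v(\chi)=\min_\gamma\sum_{e\ni i}\psi_{v,e,\gamma}(\chi).$$

The colours of the points of level $i$ can be optimised separately. Types not containing $i$ contribute equally to the sums defining $\Lambda_{i-1}$ and $\Lambda_i$. Hence
$$\Lambda_{i-1}-\Lambda_i\ \le\ \Delta:=\frac1{n_i}\max_\chi\sum_{v\in\Omega_i}\bigl(p_i-\mathbf 1_{v\in V_i}\bigr)\psi_v(\chi).$$
A constant colouring has $\psi_v=0$ for all $v$, so $\Delta\ge0$. By Markov's inequality it suffices to prove $\mathbb E\Delta=o(1)$.

Symmetrisation with an independent copy of $V_i$ gives the first inequality below. The second follows from the contraction principle and the identity $\min(a,b)=\frac12(a+b-|a-b|)$:
$$\mathbb E\Delta\le\frac2{n_i}\,\mathbb E\max_\chi\sum_{v\in V_i}\xi_v\psi_v(\chi)\le\frac2{n_i}\sum_{e\ni i}\sum_\gamma\mathbb E\max_\chi\sum_{v\in V_i}\xi_v\psi_{v,e,\gamma}(\chi). \tag{11}$$

Fix $e$, $\gamma$ and $V_i$. Let $t$ be the number of levels of $e$ above $i$, and let $\Omega$ be the union of the corresponding sets $\Omega_a$. By (P2), each $v$ lies in at most $\mu=\lceil2\mu_e\rceil$ edges of type $e$ whose points below level $i$ are sampled. The parts of these edges in $\Omega$ are pairwise disjoint, and we take them as the sets $c_{v,l}$.

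Give such a set coefficient 1 if its edge is genuine and all its points below level $i$ have colour $\gamma$, and coefficient 0 otherwise. Unused indices $l$ receive the empty set and coefficient 0. As $\chi$ varies, this gives a set $\mathcal A$ of coefficient arrays with $\log|\mathcal A|\le|V_{<i}|=o(n_i)$.

Apply Lemma 7 with $h=\max(1,\lceil t/2\rceil)$, where $f$ is the indicator function of colour $\gamma$. In every case $w\mu^{-1/h}\log w=o(n_i)$:

* If $t=0$, this quantity is $O(\log N)$.
* If $t=1$ and $a$ is the level above $i$, then $|\Omega_a|/\mu=\Theta(n_a/R_i)=\Theta(n_i/R_a)$, and $\log N=o(R_a)$.
* If $t\ge2$, then $t/h\ge3/2$ and $\mu=N^{t/(k-1)+o(1)}$. The quantity is at most $N^{1-3/(2k-2)+o(1)}$, whereas $n_i=N^{1-1/(k-1)+o(1)}$.

So, given $V_i$, each expectation in the last sum of (11) is $o\bigl(\sqrt{|V_i|\,n_i}\bigr)$. Since $\mathbb E\sqrt{|V_i|}\le\sqrt{n_i}$, we get $\mathbb E\Delta=o(1)$. ∎

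## 7. Proof of Theorem 1

Take $T$ large, and fix an outcome for which the conclusions of Sections 5 and 6 hold. The deletion removed only $o(n)$ edges. So by Lemma 8, every $r$-colouring of $H$ has a monochromatic genuine edge. Hence every $r$-colouring of $\Phi(V(H))$ has a monochromatic $\mathrm{AP}_k$.

Conversely, consider any $\mathrm{AP}_k$ in $\Phi(V(H))$. Its projection to $\mathbb Z^{2k}$ is either constant or an edge of $G$. Reduce the remaining coordinates modulo the primes and subtract $\rho$. In the first case we obtain a non-constant progression inside one level, and all of these were destroyed. In the second case we obtain an edge of $H$.

Thus the $\mathrm{AP}_k$'s in $\Phi(V(H))$ form a subhypergraph of $H$, which has girth at least $g$. By Proposition 3, all the progressions in any subset $Y$ can be destroyed by removing at most $|Y|/k$ points.

For a large integer $b$, the map $(y_1,y_2,\dots)\mapsto1+\sum_ly_lb^l$ is injective on $\Phi(V(H))$ and preserves the relation $x+z=2y$ in both directions. Its image is a finite set $X_r\subseteq\mathbb N$ with properties 2 and 3, and with property 1 for $r$ colours.

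Finally, let $X$ be a union of translates of $X_2,X_3,\dots$, placed from left to right. Make the gap before each new piece larger than both its own diameter and the diameter of the union of the earlier pieces. Then every three-term progression in $X$ lies in one piece, and hence so does every $\mathrm{AP}_k$. Properties 2 and 3 pass from the pieces to $X$, and property 1 holds for every number of colours. ∎
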